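\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\title{Polynomial Saito Structures\\ and Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato, Mano and Sekiguchi constructed a polynomial Saito structure (without metric) on the orbit space of every well-generated complex reflection group. We prove a converse in all dimensions. An indecomposable, generically semisimple polynomial Saito structure with positive weights arises in this way if and only if, for its periods of some positive degree, the exponents along the discriminant are reciprocals of integers $m\geq2$. For an irreducible discriminant in dimension $n$, the condition says that the sum of the weights exceeds $n/2$. Hertling's theorem on Frobenius manifolds is a special case of the criterion. The bound is sharp: we obtain flat coordinates with weight sum $n/2$ for certain complex crystallographic groups. In dimension three we classify all structures with equal exponents. Exactly seven of them do not come from finite groups.
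\end{abstract}

\section{Introduction}

Flat coordinates on the orbit space of a finite Coxeter group go back to K.~Saito, Yano and Sekiguchi \cite{SYS}. Dubrovin \cite{Du} showed that they belong to a Frobenius manifold with a polynomial prepotential. He conjectured that Coxeter groups account for all generically semisimple polynomial Frobenius manifolds with positive weights, and Hertling \cite[Theorem 5.25]{He} proved this.

Dropping the metric leads to the Saito structures of Sabbah \cite{Sab}. These are described by potential vector fields solving the extended WDVV equation. Kato, Mano and Sekiguchi \cite[Theorem 5.6, Corollary 5.9]{KMS} used Okubo systems to attach a polynomial Saito structure $\mathcal S(G)$ to each irreducible well-generated complex reflection group $G$. Konishi, Minabe and Shiraishi \cite{KoMiSh} recovered it by almost duality and treated the remaining finite groups. Arsie and Lorenzoni \cite{AL1} found deformations of $\mathcal S(G)$ governed by Dunkl connections. They have recently proved their conjecture that such a family exists for every well-generated $G$, with one parameter fewer than the number of orbits of mirrors \cite{AL2}.

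All these results start from a group. In the other direction, \cite[Section 6]{KMS} gives three polynomial potential vector fields that belong to no finite reflection group. Its authors regard them as evidence against an analogue of Hertling's theorem, and they pose the classification problem.

We show that there is such an analogue, and we determine its range. Let $w_1,\dots,w_n$ be the weights of a generically semisimple polynomial Saito structure, with $0<w_1\le\dots\le w_{n-1}<w_n=1$. Let $r_1,\dots,r_n$ be the diagonal entries of $\nabla E$ in the frame of idempotents. They are constants and, up to sign and a common shift, they are the nontrivial local exponents of the associated Okubo system. We call the structure \emph{balanced} if they are all equal. This holds for Frobenius manifolds and whenever the discriminant is irreducible. Our results are as follows.
\begin{itemize}
\item[(I)] The structure is isomorphic to some $\mathcal S(G)$ if and only if there are $\nu>0$ and integers $m_i\ge2$ with $1+\nu-r_i=1/m_i$ for all $i$ (Theorem~\ref{thm:main}). A balanced structure is isomorphic to some $\mathcal S(G)$ if and only if
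\[
w_1+\dots+w_n>n/2
\]
(Corollary~\ref{cor:half}). Frobenius manifolds satisfy this inequality automatically.
\item[(II)] The Saito structures with the same unit, Euler field and discriminant as $\mathcal S(G)$ form an affine space, parametrized by the $r_i$ (Theorem~\ref{thm:family}). Flat coordinates also exist for complex crystallographic groups satisfying a degree condition (Theorem~\ref{thm:cryst}). This gives examples with $w_1+\dots+w_n=n/2$.
\item[(III)] For $n=3$ there are exactly seven balanced structures other than the $\mathcal S(G)$ (Theorem~\ref{thm:three}). Their weights are proportional to
\[
(1,3,8),\quad(1,5,15),\quad(1,2,10),\quad(1,1,4),\quad(1,1,10),\quad(1,2,6),\quad(1,14,42).
\]
The first three are the examples of \cite{KMS}.
\end{itemize}
We do not solve the whole classification problem. It remains open for balanced structures with $n\ge4$ and weight sum at most $n/2$, and for unbalanced structures not covered by (I) and (II).

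Section~\ref{sec:periods} collects the properties of periods that we need. In Section~\ref{sec:existence} we construct a Saito structure from a logarithmic connection, adapting the arguments of \cite[Section 5]{KMS} and \cite[Section 7]{KoMiSh}, and deduce (II). For finite groups the existence of the family is the theorem of \cite{AL2}. We add a uniform proof and the fact that there are no other structures, with no assumption on the form of the dual connection.

Section~\ref{sec:converse} proves (I). The main point is finiteness of the monodromy group. A related theorem of Couwenberg, Heckman and Looijenga \cite[Section 5]{CHL} concerns Dunkl systems on hyperplane arrangements with an invariant positive Hermitian form. Here neither an arrangement nor a form is given, and we use instead the algebraicity theorem for ample foliations of Bogomolov--McQuillan and Bost \cite{KST}.

In Section~\ref{sec:LL} we prove that the Lyashko--Looijenga map is finite in the cases needed later, and also in every dimension when the discriminant is irreducible. The use of stable bundles there is in the spirit of Panov \cite{Pa}. Section~\ref{sec:three} proves (III) by means of the braid group action on triples of reflections, a method due to Dubrovin--Mazzocco \cite{DM} and Boalch \cite{Bo}. The classification of algebraic solutions to Painlev\'e VI \cite{LT} is not used.

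\section{Polynomial Saito structure and its periods}\label{sec:periods}

\subsection{Canonical coordinates}

Let $M=\C^n$ have coordinates $t=(t',t_n)$ and trivial connection $\nabla$. Fix real numbers $w_a>0$ with $w_n=1$, and put
\[
e=\partial_n,\qquad E=\sum_aw_at_a\partial_a,\qquad W=\nabla E=\operatorname{diag}[w_1,\dots,w_n],\qquad \bar w=\frac1n\sum_aw_a .
\]
A tensor $\xi$ has weight $w(\xi)$ if $\operatorname{Lie}_E\xi=w(\xi)\xi$. An entire function that has a weight is a polynomial.

\begin{Definition}
A \emph{polynomial Saito structure} on $M$ is given by polynomials $g_c$ of weight $1+w_c$ such that the product $\partial_a\star\partial_b=\sum_c(\partial_a\partial_bg_c)\,\partial_c$ is associative, has unit $e$, and is semisimple at a general point. We write $\Phi_X=X\star{}$ and $U=\Phi_E$. The \emph{discriminant} is $h=\det U$, and $D=\{h=0\}$.
\end{Definition}

From $U^c_b=(1+w_c-w_b)\partial_bg_c$ we get
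\begin{equation}\label{eq:dU}
\nabla_XU=\Phi_X+[W,\Phi_X].
\end{equation}
Near a semisimple point let $e_1,\dots,e_n$ be the primitive idempotents. Put $P_i=\Phi_{e_i}$, write $E=\sum u_ie_i$, and set $r_i=\tr(P_iW)$. Thus $\sum r_i=\sum w_a$.

We describe a homogeneous algebraic distribution of rank $k$ on $M$ by a homogeneous $k$-vector with coprime polynomial coefficients, called its \emph{generator}.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] The $u_i$ are local coordinates and $e_i=\partial/\partial u_i$. The polynomial $h$ is reduced and monic of degree $n$ in $t_n$. The weights are rational.
\item[(ii)] All $w_a$ are at most $1$. The structure is a product of structures in which only the unit coordinate has weight $1$. We call the latter \emph{indecomposable}.
\item[(iii)] The generator of a homogeneous distribution tangent to $D$ has weight $\ge0$. In the indecomposable case, a holomorphic vector field of weight $0$ tangent to $D$ is a constant multiple of $E$.
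\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Differentiating $u_i=\tr(P_iU)$ and using \eqref{eq:dU} gives $Xu_i=\tr(P_i\Phi_X)$. Hence $e_ju_i=\delta_{ij}$. In particular $u_i-t_n$ depends only on $t'$, and $h=\prod u_i$ is reduced and monic. The elementary symmetric functions of the $u_i$ are algebraically independent polynomials of weights $1,\dots,n$. Their monomials impose linear equations with integer coefficients on the $w_a$. The solution is unique, since no nonzero vector field annihilates all these polynomials.

(ii) If $w_a>1$, the functions $\tr\Phi_{\partial_a}^k$ have negative weight. Then $\partial_a$ is nilpotent, which is impossible. The fields of weight $-1$ are therefore constant, and they form a reduced algebra. An idempotent $\epsilon$ of this algebra is locally a sum of fields $\partial/\partial u_i$, so its flow preserves $\star$. For constant $X$ we obtain $\nabla_X\Phi_\epsilon=\nabla_\epsilon\Phi_X=0$. Thus the $\Phi_\epsilon$ are constant projectors commuting with $W$, and they split the structure.

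(iii) At a general point of $D$, the local fields tangent to $D$ are those of the form $U\eta$. So $(\Lambda^kU)^{-1}\xi$ is a polynomial $k$-vector if $\xi$ generates a tangent distribution. Its weight $w(\xi)-k$ is at least $-k$. In the same way, a tangent field of weight $0$ is $U\eta$ with $w(\eta)=-1$, and in the indecomposable case $\eta\in\C e$.
\end{proof}

A structure with irreducible discriminant is indecomposable. From now on all structures are indecomposable and $w_1\le\dots\le w_{n-1}<w_n=1$.

\subsection{Connections with poles along the discriminant}

The next definition applies to any reduced weighted homogeneous hypersurface $D\subset\C^n$.

\begin{Definition}
A connection $\nabla'$ on the tangent bundle of $\C^n\setminus D$ is \emph{admissible of degree $\nu$} if it is flat and torsion free, $\nabla'E=\nu\,\mathrm{id}$, and near a general point of each component of $D$
\[
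\nabla'=(\text{a holomorphic connection})+\frac{dy\otimes dy}{y}\otimes v .
\]
Here $y$ is a local equation of $D$ and $v$ is a holomorphic vector field. We call $\kappa=1+dy(v)|_D$ the \emph{exponent} along that component.
\end{Definition}

The exponent is constant, because $\kappa-1$ is the residue of the trace of the connection form, which is closed. Also $\operatorname{Lie}_E\nabla'=\nabla'\nabla'E=0$, so $\nabla'$ is homogeneous.

For a Saito structure we use the second structure connections \cite{Du,He,KoMiSh}
\begin{equation}\label{eq:second}
\nabla^\nu_XY=\nabla_XY+(\nu-W)U^{-1}(X\star Y).
\end{equation}

\begin{Lemma}\label{lem:second}
The connection $\nabla^\nu$ is admissible of degree $\nu$. Its exponent along $u_i=0$ is
\[
\kappa_i=1+\nu-r_i .
\]
In particular $r_i$ is a constant that depends only on the component of $D$ containing $u_i=0$.
\end{Lemma}

\begin{proof}
For $\Theta=U^{-1}\Phi$, formula \eqref{eq:dU} gives $d\Theta=\Theta\wedge W\Theta$. Together with $\Theta\wedge\Theta=0$ this is flatness. The other conditions are read off from
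\[
\nabla^\nu-\nabla=\sum_i\frac{du_i\otimes du_i}{u_i}\otimes(\nu-W)e_i .
\]
Finally, $r_i$ is constant on $u_i=0$ and does not depend on $t_n$.
\end{proof}

\begin{Lemma}\label{lem:local}
Let $\nabla'$ be admissible with exponent $\kappa\ne1$ along $y=0$, and let $m\ge2$. The pull-back of $\nabla'$ under $y=z^m$ is a holomorphic connection plus $(m\kappa-1)z^{-1}dz\otimes dz\otimes\partial_z$.
\end{Lemma}

\begin{proof}
Take coordinates $y,y_2,\dots,y_n$. The residue $R=v\otimes dy$ is nonzero and has kernel $TD$. Flatness gives $\partial_jR+[\Omega_j,R]=0$ on $D$ for $j\ge2$, where the $\Omega_j$ are the connection matrices. Hence $\Omega_j$ preserves $TD$. Therefore
\[
\nabla'dy=(1-\kappa)\,dy^2/y+S,
\]
with a holomorphic symmetric tensor $S$ in the ideal generated by $y$ and $dy$. The pull-back of $S$ is divisible by $z^{m-1}$, and
\[
\nabla'dz=(1-m\kappa)\,dz^2/z+m^{-1}z^{1-m}S .
\]
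The tensors $\nabla'dy_j$ become holomorphic because $dy^2/y=m^2z^{m-2}dz^2$.
\end{proof}

Let $\nu\neq0$. A $\nabla^\nu$-parallel form $\theta$ is the differential of $\theta(E)/\nu$. These functions are the \emph{periods of degree $\nu$}, and they have weight $\nu$. A basis of periods defines a multivalued local biholomorphism $f\colon M\setminus D\to V=\C^n$. We denote its monodromy group by $\Gamma\subset GL(V)$.

\begin{Lemma}\label{lem:line}
\begin{enumerate}
\item[(i)] The group $\pi_1(M\setminus D)$ is generated by $n$ meridians in a general line parallel to $e$.
\item[(ii)] The monodromy of the periods along a large circle in this line has eigenvalues $\exp2\pi\sqrt{-1}(\nu-w_a)$. For $a<n$ there is a period $f_a=t_n^{\nu-w_a}\phi_a$, where $\phi_a$ is holomorphic at $t_n=\infty$ with value $t_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Over the set of $t'$ for which $h$ has simple roots, $M\setminus D$ is a fibre bundle with a section $t_n=R(t')\gg0$. This section extends to all of $\C^{n-1}$, so loops in it are contractible in $M\setminus D$.

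(ii) In the frame $\partial_a$, the connection \eqref{eq:second} is logarithmic along $t_n=\infty$ with nonresonant residue $W-\nu$. Its matrices in the $t'$-directions vanish there. Hence there are parallel forms $t_n^{\nu-w_a}(dt_a+O(t_n^{-1}))$, with coefficients in the bracket holomorphic at infinity. For $a<n$ the corresponding $\phi_a$ is holomorphic at infinity. Its value there has differential $dt_a$ and weight $w_a$, so it equals $t_a$.
\end{proof}

\section{Saito structure induced by a logarithmic connection}\label{sec:existence}

\subsection{Construction of flat coordinates}

\begin{Proposition}\label{prop:exist}
Let $x_1,\dots,x_n$ have weights $0<w_1\le\dots\le w_{n-1}<w_n=1$. Let $h(x)$ be reduced, of weight $n$, and monic of degree $n$ in $x_n$. Let $\nabla'$ be admissible for $\{h=0\}$, of degree $\nu\notin\{w_1,\dots,w_n\}$. Then, in suitable homogeneous polynomial coordinates, there is a polynomial Saito structure with unit $\partial/\partial x_n$, Euler field $E$, discriminant $h$ and $\nabla^\nu=\nabla'$. It is unique.
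\end{Proposition}

\begin{proof}
The Christoffel symbol $\Omega^c_{ab}$ of $\nabla'$ has weight $w_c-w_a-w_b<1$, and $h\Omega^c_{ab}$ is a polynomial. So $\Omega^c_{ab}$ has a limit in $\C[x']$ as $x_n\to\infty$. The limit is zero when $a=n$, since the weight is then negative. These limits define a homogeneous flat torsion-free connection $\nabla$ on $\C^n$ with $\nabla e=0$. Its flat coordinates $t_a$, normalized by $t_a(0)=0$ and $dt_a=dx_a$ at $0$, have weights $w_a$. They are thus polynomials and arise from $x$ by a triangular substitution. We may assume $x=t$.

Now $\nabla'-\nabla$ vanishes at $t_n=\infty$. Near a general $t'$, write $h=\prod u_i$ with $u_i-t_n$ a function of $t'$. Partial fractions in $t_n$ give
\[
\nabla'-\nabla=\sum_i\frac{du_i\otimes du_i}{u_i}\otimes v_i ,
\]
where the coefficients of $v_i$ depend only on $t'$. Contracting with $E$ yields $\sum du_i\otimes v_i=\nu-W$, which is invertible. Hence the $u_i$ are local coordinates and $v_i=(\nu-W)\partial/\partial u_i$.

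Define $\star=\sum du_i\otimes du_i\otimes\partial/\partial u_i$. This product is associative and semisimple, has unit $e$, and has weight $1$. It is polynomial, because $(\nu-W)\star$ is the coefficient of $t_n^{-1}$ in $\nabla'-\nabla$. The coefficient of $t_n^{-1}$ in the curvature of $\nabla'$ gives $\partial_a\Phi_{\partial_b}=\partial_b\Phi_{\partial_a}$. So homogeneous polynomials $g_c$ exist. Since $E=\sum u_i\partial/\partial u_i$, we have $\det U=h$ and $\nabla^\nu=\nabla'$.

For uniqueness, $h$ and $e$ determine the $u_i$ and thus $\star$, while $\nabla$ is the limit of $\nabla^\nu$ at $x_n=\infty$.
\end{proof}

\subsection{Finite reflection groups}

Let $G\subset GL(V)$ be irreducible and well generated, with basic invariants $x_a$ of degrees $d_a$. Then $d_{n-1}<d_n$, and the discriminant $h_G$ is monic of degree $n$ in $x_n$ \cite{Be}. Put $w_a=d_a/d_n$. Let $h_1,\dots,h_l$ be the irreducible factors of $h_G$, of degrees $n_1,\dots,n_l$ in $x_n$. They correspond to the orbits of mirrors. In this subsection we index the constants $r_i$ by these factors.

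\begin{Theorem}\label{thm:family}
The constants $(r_1,\dots,r_l)$ give a bijection from the polynomial Saito structures on $V/G$ with unit $\partial/\partial x_n$, Euler field $E$ and discriminant $h_G$ onto the hyperplane $\sum n_ir_i=\sum w_a$ in $\C^l$.
\end{Theorem}

\begin{proof}
Take a point of the hyperplane and choose $\nu$ different from all $w_a$ and $r_i$. Let $H=\ker\ell_H$ be a mirror in the $i$-th orbit. Let $m_H$ be the order of its pointwise stabilizer and $\pi_H$ the unitary projection onto $H^\perp$. Put $\kappa_i=1+\nu-r_i$ and $k_H=m_H\kappa_i-1$. With $\nabla^V$ the trivial connection, the Dunkl connection
\[
\nabla'=\nabla^V+\sum_Hk_H\frac{d\ell_H}{\ell_H}\otimes\pi_H
\]
is invariant, torsion free and flat \cite{CHL}. By Schur's lemma $\nabla'E$ is a scalar $\nu'$.

Near a general point of $H$, use $y=\ell_H^{m_H}$ and linear coordinates $y_j$ on $H$. Together, $\nabla^V$ and the term for $H$ have Christoffel tensor $(\kappa_i-1)y^{-1}dy\otimes dy\otimes\partial_y$. The other terms form a holomorphic tensor invariant under the stabilizer of $H$. On the quotient, such a tensor can have a pole only in its $dy\otimes dy\otimes\partial_{y_j}$ components, and that pole is simple. Thus $\nabla'$ descends to an admissible connection with exponents $\kappa_i$.

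The trace of its connection form equals $\sum(\kappa_i-1)\,d\log h_i$, since the difference is a holomorphic $1$-form of weight $0$. Contraction with $E$ gives $n\nu'=\sum w_a+\sum n_i(\kappa_i-1)=n\nu$. Proposition~\ref{prop:exist} now gives existence.

If two structures have the same $r_i$, Lemma~\ref{lem:local} shows that the pull-backs of their connections $\nabla^\nu$ to $V$ differ by a holomorphic tensor. Its coefficients are homogeneous of degree $-1$, so it is zero. (This last argument is used in \cite{CHL} and \cite{AL2}.) The structures agree by Proposition~\ref{prop:exist}.
\end{proof}

For $\nabla'=\nabla^V$ and $\nu=1/d_n$, the periods are the linear functions on $V$ and $\kappa_i=1/m_H$. This is the structure $\mathcal S(G)$; see \cite[Remark 5.8]{KMS} and \cite[Theorem 7.5]{KoMiSh}.

\subsection{Crystallographic reflection groups}

\begin{Theorem}\label{thm:cryst}
Let a finite irreducible group $G\subset GL_{n-1}(\C)$ act on an abelian variety $A=\C^{n-1}/\Lambda$. Suppose that $A/G\cong\PP(d_1,\dots,d_n)$, where $d_1\le\dots\le d_{n-1}<d_n$ and no $n-1$ of the $d_a$ have a common factor. If the reduced branch divisor $\{h=0\}$ has degree $nd_n$, then, up to a constant factor, $h$ is the discriminant of a polynomial Saito structure with weights $d_a/d_n$.

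If all reflections of $G$ have order $2$, the degree condition is equivalent to $\sum d_a=nd_n/2$, and the structure is balanced.
\end{Theorem}

\begin{proof}
Outside codimension two, $\C^n\setminus\{0\}\to A/G$ is a principal $\C^*$-bundle. Its pull-back extends to the principal bundle $L^\times$ of a $G$-linearized line bundle $L$ on $A$, with $L^{-1}$ ample. Thus $L^\times/G=\C^n$ outside codimension two.

Use the Appell--Humbert trivialization of $L$, and let $\tau$ be the logarithm of the fibre coordinate. Then $\Lambda$ acts affinely on $(z,\tau)\in\C^{n-1}\times\C$. So does $G$, because it preserves the Hermitian metric on $L$ with translation-invariant curvature. The trivial connection in $(z,\tau)$ therefore descends to $\C^n\setminus D$. It is admissible of degree $0$, since $E=\partial_\tau/d_n$. Its exponents are the reciprocals of the ramification indices.

To apply Proposition~\ref{prop:exist} it remains to prove that $k=\deg_{x_n}h$ equals $n$. If $k=0$, then $\partial/\partial x_n$ is tangent to $D$ and lifts to a field of negative weight on $L^\times$. This is impossible: the tangent bundle of $L^\times$ is an extension of trivial $\C^*$-equivariant bundles, and $L^\times$ has no nonzero function of negative weight.

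So $k\ge1$. The group $\Lambda\rtimes G$ is a quotient of $\pi_1(\C^n\setminus D)$. The loops in a general fibre of $x\mapsto x'$ map onto a normal subgroup generated by $k$ affine reflections. Their roots span a $G$-invariant subspace, hence all of $\C^{n-1}$. If $k<n$, their mirrors meet in exactly one point. That point would be fixed by $\Lambda\rtimes G$, which is absurd.

The last assertion follows from the Hurwitz formula $\frac12\deg h=\sum d_a$ and Lemma~\ref{lem:second}.
\end{proof}

\begin{Example}\label{ex:klein}
The quotient of the Jacobian of Klein's quartic by $G_{24}$ is $\PP(1,2,4,7)$ \cite{MM}. We obtain a balanced polynomial Saito structure with weights $(1,2,4,7)/7$. Rains \cite{Ra} computed such quotients in general. The numerical condition also holds for the degrees $(1,2,4,5,8)$ and $(1,3,4,6,7,9,12)$, which occur for $G_{29}$ and $G_{34}$. Nothing below depends on these two cases.
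\end{Example}

\section{Characterization of well-generated complex reflection groups}\label{sec:converse}

Until Theorem~\ref{thm:main} we assume that $n\ge2$ and
\begin{equation}\label{eq:schwarz}
\nu>0,\qquad 1+\nu-r_i=1/m_i,\qquad m_i\in\mathbb Z_{\ge2}\qquad(1\le i\le n).
\end{equation}
Summing over $i$ shows that $\nu$ is rational. By Lemma~\ref{lem:local}, the period map $f$ becomes a local biholomorphism on the cover $u_i=z^{m_i}$. Hence a meridian of $u_i=0$ acts on $V$ as a reflection of order $m_i$. By Lemma~\ref{lem:line}, $\Gamma$ is generated by $n$ such reflections. We prove that $\Gamma$ is finite in three steps.
\begin{description}
\item[\rm Step 1.] We pass to a finite cover of $M$ on which $\nabla^\nu$ has no poles (Lemma~\ref{lem:cone}).
\item[\rm Step 2.] We find a totally geodesic foliation with algebraic leaves and finite monodromy along the leaves (Lemmas~\ref{lem:fol} and~\ref{lem:alg}).
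\item[\rm Step 3.] We use the reflections in that finite group to show that the foliation has rank $n$ (Lemma~\ref{lem:finite}).
\end{description}

Since $\det\Gamma$ is finite, Selberg's lemma gives a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index contained in $SL(V)$. Let $Y$ be the normalization of $M$ in the corresponding cover of $M\setminus D$. A positive rational multiple of $E$ generates an effective $\C^*$-action on $Y$ commuting with $\Gamma/\Gamma'$. This makes $Y$ a normal affine cone over a normal projective variety $X$. Let $Y^\circ$ be the smooth locus of $Y$ with the vertex removed, and put $X^\circ=Y^\circ/\C^*$. The complement of $X^\circ$ in $X$ has codimension at least two.

\begin{Lemma}\label{lem:cone}
The connection $\nabla^\nu$ lifts to a holomorphic connection on $Y^\circ$, and $\C^*$ acts freely on $Y^\circ$.
\end{Lemma}

\begin{proof}
The ramification index of $Y\to M$ along $u_i=0$ is $m_i$, because $\Gamma'$ is torsion free. The first assertion follows from Lemma~\ref{lem:local} and Hartogs' theorem.

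Let $\zeta\in\C^*$ fix $p\in Y^\circ$. Then $\zeta$ has finite order. A branch of $f$ at $p$ satisfies $f\circ\zeta=\lambda\gamma f$, with $\lambda$ a root of unity and $\gamma\in\Gamma'$. So $\gamma$ has finite order, and $\gamma=1$. Moreover $\nu f(p)=df(E_p)\neq0$, so $\lambda=1$. Hence $\zeta=1$.
\end{proof}

We measure slopes on $X$ by the ample class coming from the grading. Suppose that the pull-back to $Y^\circ$ of a line bundle on $X^\circ$ has a nowhere vanishing section of weight $\lambda$. Then the degree of the line bundle is a positive multiple of $-\lambda$. The section $\partial_{f_1}\wedge\dots\wedge\partial_{f_n}$ of $\det TY^\circ$ has weight $-n\nu$. Therefore $\deg T_X>0$.

Let $\cF\subset T_X$ be the maximal destabilizing subsheaf, possibly equal to $T_X$. It is semistable of slope $\mu>0$. Let $\hat\cF\subset TY^\circ$ be its inverse image, which contains $E$. By uniqueness of $\cF$, the sheaf $\hat\cF$ descends to a homogeneous distribution $\cF_M$ on $M$.

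\begin{Lemma}\label{lem:fol}
The distribution $\cF_M$ is integrable, and $f$ maps each leaf locally onto an open subset of a linear subspace of $V$. Some component of $D$ is generically transverse to $\cF_M$.
\end{Lemma}

\begin{proof}
Consider the tensor $(\xi,\eta)\mapsto\nabla^\nu_\xi\eta\bmod\hat\cF$ on $\hat\cF$. For $\C^*$-invariant $\xi$ we have $\nabla^\nu_E\xi=\nabla^\nu_\xi E=\nu\xi$. So the tensor descends to a map $\cF\otimes\cF\to T_X/\cF$ on $X^\circ$. Modulo torsion, the source is semistable of slope $2\mu$. All subsheaves of the target have slope less than $\mu$. The map is therefore zero. Thus $\hat\cF$ and $\cF$ are integrable, and the leaves of $\hat\cF$ develop into affine subspaces. These subspaces are linear because the leaves are tangent to $E$.

Suppose that $\cF_M$ is tangent to $D$. Near a general point of $D=\{y=0\}$, its generator has the form $\xi=\xi'+y\partial_y\wedge\xi''$, where $\xi'$ does not involve $\partial_y$ and does not vanish. Hence $\xi$ lifts to a generator of $\det\hat\cF$. Lemma~\ref{lem:basic}(iii) gives $w(\xi)\ge0$, so $\deg\cF\le0$. This is a contradiction.
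\end{proof}

We use the following theorem \cite[Theorem 1]{KST}. \emph{Let $C$ be a complete curve in the smooth locus of a normal projective variety. If a foliation is regular along $C$ and its tangent bundle is ample on $C$, then the leaf through every point of $C$ is algebraic.}

\begin{Lemma}\label{lem:alg}
A general leaf of $\cF_M$ in $M\setminus D$ is algebraic, and its fundamental group has finite image in $\Gamma$.
\end{Lemma}

\begin{proof}
A general complete intersection curve $C\subset X$ of large degree lies in $X^\circ$, and $\cF$ is a subbundle along it. The restriction $\cF|_C$ is semistable \cite{Fl} and has positive degree, so it is ample. Such curves pass through a general point of $X$. Hence the general leaves of $\cF$ are algebraic.

Let $\mathcal A=TY^\circ/\C^*$, a vector bundle on $X^\circ$. Let $\mathcal P$ be the bundle of lines in $\mathcal A^{\oplus n}$. Since $\nabla^\nu_E=\operatorname{Lie}_E+\nu$, the connection $\nabla^\nu$ induces an algebraic flat connection on $\mathcal P$. The horizontal lift of $\cF$ is a foliation of $\mathcal P$ whose tangent sheaf is the pull-back of $\cF$. Every point of $\mathcal P|_C$ lies on a section over $C$, and the lifted foliation is regular and ample along that section. Applying the quoted theorem on a normal compactification of $\mathcal P$, we find that the leaf through this point is algebraic.

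Choose the point to represent a frame of $\mathcal A$. Its leaf covers the leaf of $\cF$ below it, with degree equal to the order of the monodromy along that leaf in $PGL(V)$. Both leaves are algebraic, so this degree is finite. As $\Gamma'\subset SL(V)$, the monodromy along the corresponding leaf of $\hat\cF$ is finite too. Both conclusions descend along the finite map $Y\to M$.
\end{proof}

\begin{Lemma}\label{lem:finite}
The group $\Gamma$ is finite and irreducible.
\end{Lemma}

\begin{proof}
Let $P$ be an endomorphism of $V$ commuting with $\Gamma$. The linear field $v\mapsto Pv$ pulls back to a single-valued field of weight $0$ on $M\setminus D$. On each local cover $u_i=z^{m_i}$ it is holomorphic and invariant. So it extends to $M$ and is tangent to $D$. By Lemma~\ref{lem:basic}(iii), $P$ is a scalar.

By Lemma~\ref{lem:alg}, a dense Zariski open set $M_1\subset M\setminus D$ is a topological fibre bundle whose fibres are connected open parts of leaves. Let $Z$ be a general fibre, and let $N$ be the image of $\pi_1(Z)$ in $\Gamma$. The group $N$ is finite. It is normal, because $\pi_1(M_1)$ maps onto $\Gamma$. Near a general point of the transverse component of $D$, a punctured disc in a leaf gives a meridian lying in one fibre. Hence $N$ contains a reflection.

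Let $N_0$ be the subgroup generated by the reflections in $N$, and let $R\ne0$ be the span of their roots. The decomposition $V=V^{N_0}\oplus R$ is $\Gamma$-invariant. By the first paragraph, $R=V$.

The fibre $Z$ develops into an $N$-invariant linear subspace $L$ with $\dim L=\dim Z$. We may choose $Z$ through a point whose image under $f$ lies on no mirror of $N_0$. A subspace invariant under a reflection either lies in its mirror or contains its root. Therefore $L\supset R=V$. It follows that $Z=M_1$ and $\Gamma=N$. A finite group with scalar commutant is irreducible.
\end{proof}

\begin{Theorem}\label{thm:main}
An indecomposable polynomial Saito structure is isomorphic to $\mathcal S(G)$ for some irreducible well-generated complex reflection group $G$ if and only if \eqref{eq:schwarz} holds for some $\nu$ and $m_i$. In that case $G$ can be taken to be the monodromy group of the periods of degree $\nu$, and its degrees are $w_a/\nu$.
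\end{Theorem}

\begin{proof}
Necessity was noted after Theorem~\ref{thm:family}, and the case $n=1$ is clear. Assume \eqref{eq:schwarz}. By Lemma~\ref{lem:finite}, $\Gamma$ is an irreducible finite group generated by $n$ reflections, and $\Gamma'=1$.

Since $Y$ is normal, the periods $f_j$ belong to $\C[Y]$, and the fields $\partial/\partial f_j$ on $Y^\circ$ are derivations of $\C[Y]$. They have weight $-\nu<0$. All sufficiently high derivatives of a homogeneous element of $\C[Y]$ therefore vanish, so that element is a polynomial in the $f_j$. Thus $f\colon Y\to V$ is an isomorphism and $M=V/\Gamma$. The $t_a$ are basic invariants of degrees $w_a/\nu$, the branch locus is $D$, and $\nabla^\nu$ is induced by $\nabla^V$. The uniqueness in Proposition~\ref{prop:exist} completes the proof.
\end{proof}

\begin{Corollary}\label{cor:half}
An indecomposable balanced polynomial Saito structure is isomorphic to some $\mathcal S(G)$ if and only if $w_1+\dots+w_n>n/2$. One can then choose $G$ with all reflections of order $2$. This applies in particular whenever the discriminant is irreducible.
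\end{Corollary}

\begin{proof}
Here $r_i=\bar w$. Condition \eqref{eq:schwarz} implies $\bar w>1/2$. Conversely, take $\nu=\bar w-1/2$ and $m_i=2$.
\end{proof}

\begin{Remark}
On a Frobenius manifold, $W-\bar w$ is skew-adjoint and the idempotents are orthogonal. Hence $r_i=\bar w=(1+w_1)/2>1/2$. The connection $\nabla^{\bar w-1/2}$ preserves the intersection form \cite{Du}, so the finite group $G$ is real. We recover Hertling's theorem. Example~\ref{ex:klein} shows that the strict inequalities in \eqref{eq:schwarz} and in Corollary~\ref{cor:half} cannot be relaxed.
\end{Remark}

\section{Finiteness of the Lyashko--Looijenga map}\label{sec:LL}

The Lyashko--Looijenga map sends a point of $M$ to the characteristic polynomial of $U$. In this section the structure is balanced, $n\ge2$, and one of the following holds:
\begin{enumerate}
\item[(a)] $h$ is irreducible;
\item[(b)] $n=3$ and $\bar w\le1/2$.
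\end{enumerate}
Fix a rational number $\nu$ with $0<\nu<w_1$. The exponent $\kappa=1+\nu-\bar w$ lies in $(0,1)$.

\begin{Lemma}\label{lem:stab}
Let $\xi$ generate a homogeneous distribution of rank $k$, where $0<k<n$. Let $j$ be the sum of the $t_n$-degrees of the components of $D$ transverse to it. Then
\[
\delta:=w(\xi)+k\nu+j(\bar w-\nu)>0 .
\]
\end{Lemma}

\begin{proof}
For $j=0$ use Lemma~\ref{lem:basic}(iii). For $j=n$, the bound $w(\xi)\ge-\sum_{a>n-k}w_a$ gives $\delta\ge\sum_{a\le n-k}(w_a-\nu)>0$. There remains case (b) with $j=1,2$, where $w_1+w_2\le1/2$.

If $k=1$, then $\xi$ is not proportional to $e$. So $w(\xi)\ge-w_2$ and $\delta\ge\bar w-w_2>0$.

If $k=2$, the form $\iota_\xi(dt_1\wedge dt_2\wedge dt_3)$ is a nonzero multiple of $dh$ along a component of $D$. Its $dt_3$-coefficient is thus nonzero, so $w(\xi)+3\bar w\ge1$. Hence $\delta\ge1-2\bar w+\nu>0$.
\end{proof}

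\begin{Proposition}\label{prop:LL}
The endomorphism $U$ is nilpotent only at the origin. Equivalently, the Lyashko--Looijenga map is finite.
\end{Proposition}

\begin{proof}
\emph{Local form.} At a general point of $D=\{y=0\}$ the residue of $\nabla^\nu$ is semisimple and nonresonant. So there is a holomorphic coframe $\theta_1,\dots,\theta_n$ such that $y^{\kappa-1}\theta_1,\theta_2,\dots,\theta_n$ are parallel. The first of these forms is closed, so $\theta_1$ is proportional to $dy$ on $D$. It follows that the periods are bounded near this point. It also follows that the least order in $y$ of the coefficients of a generator $\xi$ in a parallel frame is $\kappa-1$ if $\xi$ is transverse to $D$, and $0$ if it is tangent.

\emph{A compactification.} The hypersurface $F=\{h=1\}$ is smooth and irreducible. Its quotient by a finite subgroup of $\C^*$ is the complement of $D$ in the weighted projective space $\PP=(M\setminus\{0\})/\C^*$. Consider the flat bundle $(TM|_F,\nabla^\nu)$. At the general boundary points of the normalization of $\PP$ in $F$, it is regular singular with finite local monodromy, since $\kappa$ and $\nu$ are rational. Regularity and quasi-unipotence can be checked in codimension one on a normal compactification (\cite[II.4.1]{De}, \cite[Theorem 3.1]{Ka}). Both therefore hold on every compactification.

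A finitely generated linear group has a subgroup of finite index in which no eigenvalue is a nontrivial root of unity \cite[Theorem 6.11]{Rag}. So there is a finite \'etale cover $F'\to F$, Galois over $\PP$ with group $K$, on which the local monodromies at infinity are unipotent. Choose a smooth projective $K$-equivariant compactification $X$ of $F'$, with normal crossing boundary and a morphism to $\PP$. Let $\cV$ be Deligne's canonical extension of the flat bundle to $X$ \cite[II.5.2]{De}. Its residues are nilpotent, so its rational Chern classes vanish \cite[Appendix B]{EV}.

\emph{Stability.} Let $H$ be the pull-back of an ample Cartier divisor on $\PP$. A $K$-invariant saturated subsheaf $\cF\subset\cV$ of rank $0<k<n$ comes from a homogeneous distribution on $M$. Its generator $\xi$ trivializes $\det\cF$ over $F'$.

In a parallel frame the coefficients of $\xi$ have weight $\lambda=w(\xi)+k\nu$. Moving a point along its orbit into $F$ multiplies them by $h^{-\lambda/n}$. By the local form, the order of $\xi$ over a component of $D$, measured in its equation $y$, is $-\lambda/n+\kappa-1$ in the transverse case and $-\lambda/n$ in the tangent case. Divisors contracted in $\PP$ have $H$-degree zero. Hence $\deg_H\cF$ is a positive multiple of $-\delta$. By Lemma~\ref{lem:stab} it is a negative integer.

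Fix a $K$-invariant ample divisor $H'$. The numbers $c_1(\cF)H^iH'^{\,n-2-i}$ are bounded above uniformly in $\cF$, because $\cV$ embeds in a sum of line bundles. So for small rational $\varepsilon>0$, all these subsheaves have negative degree with respect to $H+\varepsilon H'$. The maximal destabilizing subsheaf and the socle are $K$-invariant, and therefore $\cV$ is polystable. By \cite{UY} and the vanishing of its Chern classes, $\cV$ carries a flat Hermitian metric $\|\cdot\|$.

\emph{A bound for the periods.} For $t\in M\setminus D$ put
\[
\varphi(t)=|h(t)|^{\nu/n}\max_p\|E(p)\|,
\]
where $p$ runs over the points of $F'$ above the orbit of $t$. This function is plurisubharmonic. The components of $E$ in a $\nabla^\nu$-parallel frame are periods, so $\varphi$ is bounded near the general points of $D$. Plurisubharmonic functions extend across a divisor along which they are locally bounded above, and across any analytic set of codimension two. Thus $\varphi$ is locally bounded on all of $M$.

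Suppose that $U(q)$ is nilpotent. Then $h(q+se)=s^n$. For small $s\ne0$, the orbits of $q+se$ lift, after ramification in $s$, to a punctured disc in $F'$ that extends to a disc in $X$. On sectors of this disc, the $\nabla^\nu$-parallel sections of $\cV^*$ grow at most like a power of $|\log s|$. Since $\varphi$ is bounded, the same estimate holds for the periods $f_a(q+se)$.

For $a<n$, Lemma~\ref{lem:line}(ii) shows that $s^{w_a-\nu}f_a(q+se)$ is single-valued and holomorphic on $\C^*\cup\{\infty\}$, with value $t_a(q)$ at infinity. It tends to $0$ as $s\to0$, because $w_a>\nu$. Hence $t_a(q)=0$. Then $U(q)=t_n(q)\,\mathrm{id}$, and so $q=0$.
\end{proof}

\section{Balanced potential vector fields in three variables}\label{sec:three}

Let $n=3$. We can write
\[
g_1=t_1t_3+A,\qquad g_2=t_2t_3+B,\qquad g_3=\tfrac12t_3^2+C,\qquad A,B,C\in\C[t_1,t_2].
\]
Subscripts on $A,B,C$ denote derivatives. Associativity is equivalent to
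\begin{equation}\label{eq:assoc}
\begin{aligned}
C_{11}&=B_{11}(A_{12}-B_{22})+B_{12}(B_{12}-A_{11}),\qquad C_{12}=A_{22}B_{11}-A_{12}B_{12},\\
C_{22}&=A_{12}(A_{12}-B_{22})+A_{22}(B_{12}-A_{11}).
\end{aligned}
\end{equation}
A three-dimensional algebra is semisimple exactly when its index form has distinct roots. Here the index form is the binary cubic
\begin{equation}\label{eq:cubic}
B_{11}\xi^3+(2B_{12}-A_{11})\xi^2\eta+(B_{22}-2A_{12})\xi\eta^2-A_{22}\eta^3 .
\end{equation}
Since $\sum(r_i-\bar w)u_i=\tr((W-\bar w)U)$, the structure is balanced exactly when
\begin{equation}\label{eq:bal}
(\bar w-w_1)A_1+(\bar w-w_2)B_2=0 .
\end{equation}
In view of Corollary~\ref{cor:half}, the next three subsections deal with balanced structures with $\bar w\le1/2$.

\subsection{The braid group action}

Put $y=\frac13\tr U$, so that $h=y^3+\alpha(t')y+\beta(t')$. By Proposition~\ref{prop:LL}, the map $\mathcal L=(\alpha,\beta)\colon\C^2\to\C^2$ is finite. By Lemma~\ref{lem:basic}(i), it is \'etale outside $\Delta=\{4\alpha^3+27\beta^2=0\}$. The base of this covering has the braid group $\mathrm{Br}_3$ as its fundamental group.

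Take a point over $\Delta\setminus\{0\}$ with $u_1=u_2=0\neq u_3$. There the multiplication splits into a one-dimensional factor and a two-dimensional factor of type $I_2(m)$, for some $m\ge2$ \cite[Theorems 2.11 and 4.7]{He}. This means that there are local coordinates $a,s,u_3$ with
\begin{equation}\label{eq:I2}
u_{1,2}=a\pm\tfrac2ms^{m/2},\qquad E=a\partial_a+\tfrac2ms\partial_s+u_3e_3 .
\end{equation}
We call $m$ the \emph{label} of this component of $\Delta$. It is the ramification index of $\mathcal L$.

Let the components of $\Delta$ have labels $m_k$ and equations of weights $\delta_k$. The weights of $4\alpha^3+27\beta^2$ and of the Jacobian of $\mathcal L$ give $\sum m_k\delta_k=6$ and $\sum(m_k-1)\delta_k=5-w_1-w_2$. So $\sum\delta_k>1$, and
\begin{equation}\label{eq:five}
\min_km_k\le5 .
\end{equation}

Fix a general $\nu$, and put $q=\exp2\pi\sqrt{-1}(\nu-\bar w)$. Fix a general fibre of $\mathcal L$ and standard loops around the three roots of $h$, based at $y\gg0$. Each point of the fibre gives a triple $(S_1,S_2,S_3)$ of reflections acting on the periods, each with nontrivial eigenvalue $q$. The monodromy of $\mathcal L$ acts on these triples by Hurwitz moves. Put
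\[
X_{ij}=\frac{1-\tr S_iS_j}{q},\qquad c_m=2\cos\frac{2\pi}m,\qquad \omega=-2-2\sum_a\cos2\pi(w_a-\bar w).
\]

\begin{Lemma}\label{lem:braid}
We have $\omega\ge0$. The action of $\mathrm{Br}_3$ on the triples $(X_{12},X_{13},X_{23})$ is generated by the cyclic permutation and by
\begin{equation}\label{eq:move}
\sigma\colon(X,Y,Z)\mapsto(X,\,Z,\,XZ+\omega-Y),
\end{equation}
where $\sigma$ is the half twist of the first two roots. If the collision of these roots leads to a component of $\Delta$ with label $m$, then $X_{12}=c_m$ and $\sigma^m$ lifts to a meridian of that component.
\end{Lemma}

\begin{proof}
Since $\sum(w_a-\bar w)=0$, we have $\omega=-8\prod_a\cos\pi(w_a-\bar w)$. Here $\frac12\le w_3-\bar w<\frac23$ and $|w_a-\bar w|<\frac12$ for $a=1,2$. Thus $\omega\ge0$.

Write $S_i=1+v_i\otimes\lambda_i$ and $a_{ij}=\lambda_i(v_j)$, so that $X_{ij}+2=-a_{ij}a_{ji}/q$. Put $Q=a_{12}a_{23}a_{31}/q-a_{13}a_{32}a_{21}/q^2$ and $T=S_1S_2S_3$. Direct expansion gives
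\begin{gather*}
q^{-1}\tr T+q\tr T^{-1}=-6-2(X_{12}+X_{13}+X_{23})+Q,\\
q^{-1}\bigl(1-\tr S_1S_2S_3S_2^{-1}\bigr)=X_{13}+(X_{12}+2)(X_{23}+2)-Q .
\end{gather*}
By Lemma~\ref{lem:line}(ii), the first expression equals $-2-\omega$. The second then equals $X_{12}X_{23}+\omega-X_{13}$. This is \eqref{eq:move} for the move $(S_1,S_2,S_3)\mapsto(S_2,S_2^{-1}S_1S_2,S_3)$. The move to $(S_1S_2S_1^{-1},S_1S_3S_1^{-1},S_1)$ gives the cyclic permutation. These two moves generate $\mathrm{Br}_3$.

At the origin of the coordinates \eqref{eq:I2}, let $P=\Phi_{\partial_a}$, and let $W_0$ be the restriction of $PWP$ to the image of $P$. By continuity $\tr W_0=2\bar w$. Take $X=\partial_s$ in \eqref{eq:dU} and multiply by $P$ on both sides. This gives
\[
[W_0,\Phi_{\partial_s}]=(\tfrac2m-1)\Phi_{\partial_s}.
\]
For $m\ge3$, the eigenvalues of $W_0$ are therefore $\bar w\pm(\frac12-\frac1m)$. For $m=2$, the matrix $W_0$ is diagonal in the frame $e_1,e_2$, and the same formula holds.

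On the line through this point parallel to $e$, the connection $\nabla^\nu$ has a simple pole there with residue $(\nu-W)P$. So $S_1S_2$ has eigenvalues $1$ and $-q\exp(\pm2\pi\sqrt{-1}/m)$, which gives $X_{12}=c_m$. The assertion on $\sigma^m$ follows from \eqref{eq:I2}.
\end{proof}

\subsection{The possible orbits}

We list the first values of $c_m$, writing $\gamma=(\sqrt5-1)/2$:
\[
c_2=-2,\quad c_3=-1,\quad c_4=0,\quad c_5=\gamma,\quad c_6=1,\quad c_7=1.246\ldots,\quad c_8=\sqrt2 .
\]

\begin{Lemma}\label{lem:seven}
The orbit contains, up to order, one of the following triples, with the indicated value of $\omega$:
\[
\begin{array}{c|ccccccc}
\text{labels}&(3,3,4)&(3,3,4)&(3,3,5)&(3,4,4)&(4,4,4)&(4,5,5)&(5,5,5)\\\hline
\omega&0&c_7-1&2\gamma-1&0&0&\gamma&2\gamma-\gamma^2
\end{array}
\]
\end{Lemma}

\begin{proof}
We disregard the order of the entries. By Lemma~\ref{lem:braid}, any entry $Y$ of a triple $(X,Y,Z)$ may be replaced by $XZ+\omega-Y$. Every entry so obtained is some $c_m$, hence less than $2$. If we keep $X=c_m$ and replace the other two entries alternately, they run through an $m$-periodic sequence with $Y_{k+1}+Y_{k-1}=XY_k+\omega$. We call this a \emph{cycle at $X$}. Its mean is $\omega/(2-X)$. By \eqref{eq:five} there are four cases.

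\emph{The least label is $2$.} A cycle $Y\le Z$ at $-2$ satisfies $\omega=2Y+2Z\ge0$, so $Y\ge-1$. Replacing $-2$ gives $(Y+2)(Z+2)-2<2$. Hence $Y=-1$ and $Z\ge1$, and the new triple is $(-1,Z,Z)$. Replacing $-1$ gives $Z^2+2Z-1\ge2$, which is impossible.

\emph{The least label is $3$.} A cycle $Y\le Z\le T$ at $-1$ satisfies $\omega=Y+Z+T$. As $\omega\ge0$, we have $Z\ge0$. In $(-1,Z,T)$ replace first $-1$ and then $Z$. The new entries are
\[
T'=(Z+1)(T+1)+Y,\qquad T''=TT'+Y+T .
\]
\begin{itemize}
\item If $Y=-1$ and $Z=0$, then $T\ge1$ and $T''=T^2+T-1<2$. So $T$ is $c_6$ or $c_7$. These are the first two columns.
\item If $Y=-1$ and $Z\ge\gamma$, then $T'<2$ forces $Z=T=\gamma$. This is the third column.
\item If $Y\ge0$, then $T'<2$ forces $Y=Z=0$ and $T\in\{0,\gamma\}$. The value $T=0$ is the fourth column. For $T=\gamma$ we get $T'=T''=1+\gamma$, and replacing $T$ gives $(1+\gamma)^2>2$.
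\end{itemize}

\emph{The least label is $4$.} A cycle at $0$ consists of $Z,T,\omega-Z,\omega-T$, all nonnegative, and we may assume $T\ge Z\ge\omega/2$. If $\omega=0$ we get the fifth column. Otherwise $Z\ge\gamma$ and $\omega\ge T$. Replacing $0$ gives $ZT+\omega<2$, so $Z=\gamma$. Then $\omega-Z\in\{0,\gamma\}$. Since $2\gamma$ is not one of the $c_m$, it follows that $T=\gamma$. The value $\omega=\gamma$ is the sixth column. For $\omega=2\gamma$, replacing the entries of $(0,\gamma,\gamma)$ in turn gives $1+\gamma$, $1+\gamma$ and $(1+\gamma)^2+\gamma>2$.

\emph{The least label is $5$.} The mean of a cycle at the largest entry $X$ of the orbit is at most $X$. Hence $\omega\le X(2-X)\le1$. The five entries of a cycle at $\gamma$ then have sum at most $5/(2-\gamma)<3\gamma+2$. So at least four of them equal $\gamma$. The recurrence gives the last column.
\end{proof}

\subsection{Uniqueness}

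\begin{Lemma}\label{lem:unique}
Each column of Lemma~\ref{lem:seven} belongs to at most one structure, up to isomorphism.
\end{Lemma}

\begin{proof}
Each triple in the table has two equal entries, so all its orderings differ by cyclic permutations. Choose a base point of $\C^2\setminus\Delta$ with a fixed one of these orderings. By Lemma~\ref{lem:braid}, the column determines the label $m(b)$ of the first entry after the action of any braid $b$. The group $\pi_1(\C^2\setminus\Delta)$ is generated by meridians. As a subgroup of $\mathrm{Br}_3$, it is thus generated by the elements $b\sigma^{m(b)}b^{-1}$.

So the column determines the covering, and by normalization it determines the finite map $\mathcal L$. Using the coordinate $y$, we can identify two structures belonging to the same column so that they have the same $u_i$. They then have the same $e$, $E$ and $\star$.

Let $\Sigma$ be the difference of their flat connections. It is a symmetric polynomial tensor of weight $0$. Both connections make $\nabla\Phi$ symmetric, and both structures are balanced. Hence
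\[
[\Sigma_X,\Phi_Y]=[\Sigma_Y,\Phi_X],\qquad \tr(\Sigma_E\Phi_X)=0 .
\]
Use flat coordinates of the first structure. For reasons of weight, only $p=\Sigma^2_{11}$ and $\Sigma^3_{ab}$ with $a,b\le2$ can be nonzero. Take $X=\partial_1$ and $Y=\partial_2$ in the first identity, and apply it to $\partial_2$ and to $\partial_1$. This gives
\[
\Sigma^3_{22}=0,\qquad\Sigma^3_{12}=pA_{22},\qquad\Sigma^3_{11}=p(A_{12}-B_{22}).
\]
The second identity, for $X=\partial_2$ and then $X=\partial_1$, gives $pA_{22}=0$ and $p(2A_{12}-B_{22})=0$. If $p\ne0$, the cubic \eqref{eq:cubic} is divisible by $\xi^2$, contrary to semisimplicity. Thus $\Sigma=0$.
\end{proof}

\subsection{The seven exceptional structures}

Potential vector fields with weights proportional to $(1,5,15)$, $(1,2,10)$ and $(1,3,8)$ are given in \cite[Sections 6.4--6.6]{KMS}. They satisfy $3A_1+B_2=0$, $10A_1+7B_2=0$ and $3A_1+B_2=0$ respectively, which is \eqref{eq:bal} in each case. Here are four more. In these formulas we write $(x,y)$ for $(t_1,t_2)$.

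\medskip\noindent\textbf{Weights $(1,1,4)/4$.}
\[
A=x^5-5xy^4,\qquad B=y^5-5x^4y,\qquad C=200x^4y^4+\tfrac{100}7(x^8+y^8).
\]
\textbf{Weights $(1,1,10)/10$.}
\begin{gather*}
A=x^{11}+66x^6y^5-11xy^{10},\qquad B=y^{11}-66x^5y^6-11x^{10}y,\\
C=\tfrac{1210}{19}\bigl(x^{20}+y^{20}-228(x^{15}y^5-x^5y^{15})+494x^{10}y^{10}\bigr).
\end{gather*}
\textbf{Weights $(1,2,6)/6$.}
\[
A=x^7+4xy^3,\qquad B=-14x^6y-2y^4,\qquad C=\tfrac{882}{11}x^{12}-504x^6y^3+\tfrac{72}5y^6 .
\]
\textbf{Weights $(1,14,42)/42$.} With $s=x^{14}$,
\begin{align*}
A&=x\bigl(10y^3+9sy^2-\tfrac{40}{29}s^2y-\tfrac{80}{1763}s^3\bigr),\\
B&=-9y^4-162sy^3+72s^2y^2+\tfrac{288}{41}s^3y+\tfrac83s^4,\\
C&=138y^6-22356sy^5+39744s^2y^4\\
&\quad+\tfrac1{41}\bigl(109296s^3y^3+289984s^4y^2+93504s^5y\bigr)-\tfrac{252156544}{1255707}s^6 .
\end{align*}
Equations \eqref{eq:assoc} and \eqref{eq:bal} are checked by substitution. For $y=1$, the four coefficients of \eqref{eq:cubic} vanish at $x=0$ to the orders $k,k+1,0,1$, where $k=2,3,4,12$ respectively. The discriminant of the cubic then vanishes to order exactly $k$. So each product is generically semisimple.

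\begin{Theorem}\label{thm:three}
An indecomposable balanced polynomial Saito structure of dimension three is isomorphic either to $\mathcal S(G)$ with $G$ one of
\[
A_3,\quad B_3,\quad H_3,\quad G(m,m,3)\ (m\ge3),\quad G_{24},\quad G_{27},
\]
or to exactly one of the seven structures of this subsection. None of the seven is of the form $\mathcal S(G)$. In particular, this list contains every three-dimensional polynomial Saito structure with irreducible discriminant.
\end{Theorem}

\begin{proof}
If $\bar w>1/2$, apply Corollary~\ref{cor:half} and the Shephard--Todd classification \cite{ST}. If $\bar w\le1/2$, Lemmas~\ref{lem:seven} and~\ref{lem:unique} leave at most seven structures. The seven examples have $\bar w\le1/2$ and different weights, so they exhaust the possibilities. By Corollary~\ref{cor:half}, none of them is of the form $\mathcal S(G)$.
\end{proof}

\begin{Remark}
The two examples with $w_1=w_2$ are built from Klein's octahedral and icosahedral forms. Many potential vector fields attached to algebraic solutions to Painlev\'e VI are computed in \cite{KMS2}, and we claim no priority for individual formulas. The contribution of Theorem~\ref{thm:three} is that the list is complete. Triples of reflections with labels as in Lemma~\ref{lem:seven} also appear in the study of complex hyperbolic triangle groups \cite{DPP}.
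\end{Remark}

\end{document}
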